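\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathfrak C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\MM}{\mathfrak M}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Hom}{\mathrm{Hom}}
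\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\CoKer}{\mathrm{CoKer}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Gdim}{\mathrm{G.dim}}
\newcommand{\Abs}{\textup{(Ab.4$^*$)}}

\title{A short proof of the model approximation by towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virili proved that the unbounded complexes over a Grothendieck category $\CC$, taken up to a hereditary torsion class $\T$, have a model approximation by towers of half-bounded complexes whenever $\CC/\T$ satisfies Roos' axiom \Abs-$k$. In this paper we deduce this theorem from a single estimate for mapping cones, without derived categories, homotopy limits or spectral sequences. We also replace the local cohomology behind the accompanying criterion for \Abs-$k$ by a short induction, which gives the optimal value of $k$.
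\end{abstract}

\section{Introduction}

Injective resolutions of unbounded complexes go back to Spaltenstein \cite{Spa}. The recipe is to truncate a complex further and further to the left, to resolve the truncations compatibly, and to take the inverse limit. The {\em model approximations} of Chach\'olski and Scherer \cite{CS} give a precise way to say that such a recipe works: a category with weak equivalences is tied by an adjunction to a model category, where resolutions can then be computed (see Definition \ref{def_approx}).

\smallskip
Let $\tau=(\T,\F)$ be a hereditary torsion theory in a Grothendieck category $\CC$, and let $\W_\tau$ be the class of morphisms of complexes whose mapping cone has all its cohomology in $\T$. The main result of Virili \cite[Theorem 4.15]{V} states that the composite adjunction
\[
(\Ch(\CC),\W_\tau)\ \underset{\bS_\tau}{\overset{\bQ_\tau}{\rightleftarrows}}\ \Ch(\CC/\T)\ \underset{\lim}{\overset{\Tow}{\rightleftarrows}}\ \Tow(\CC/\T)
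\]
is a model approximation if $\CC/\T$ is \Abs-$k$ for some $k$, that is, if the derived functors of its products vanish in degrees $>k$. It comes with a criterion for this hypothesis in terms of Gabriel dimension \cite[Theorem 2.41]{V}, proved by developing a general theory of local cohomology (see also \cite{V2}).

\smallskip
Two of the four axioms of a model approximation are formal here. The other two, (MA.3) and (MA.4), say that the limit preserves weak equivalences between fibrant towers and that it recovers a complex from its resolved truncations. For these, \cite{V} refers to an argument written for modules and to a theorem of Hogadi and Xu \cite[Theorem 1.3]{HX} on homotopy limits, whose proof uses a spectral sequence. The closest complete proof is due to Chach\'olski, Neeman, Pitsch, and Scherer \cite{CNPS}, who work with arbitrary injective classes. They treat the two axioms separately: first they show that the adjunction is a Quillen pair, and then they estimate the connectivity of products and limits. A direct version of the second part is given by Herbera, Pitsch, Saor\'in, and Virili \cite[Section 2]{HPSV}, and Schneider and Sorensen \cite[Lemma 7.1]{SS} have recently simplified the proof of the Hogadi--Xu theorem. These last two arguments concern the resolution of a single complex, so weak equivalences between arbitrary fibrant towers have to be handled in addition. This suggests the following

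\begin{question}\label{quest}
In the above notation,
\begin{enumerate}[\rm (1)]
\item can {\rm (MA.3)} and {\rm (MA.4)} both be read off from \Abs-$k$ by one elementary argument?
\item Can the criterion for \Abs-$k$ be proved without local cohomology?
\end{enumerate}
\end{question}

Part (1) is answered by Lemma \ref{key}: if the levelwise cones of a morphism of suitable towers are exact in degrees $>a$, then the cone of its limit is exact in degrees $>a+k+1$. Applied to a weak equivalence, this is (MA.3). Applied to the morphism from a tail of a tower to one of its terms, it gives (MA.4). The two ingredients of the lemma, dimension shifting and Milnor's ``one minus shift'' sequence \cite{Mil,BN}, are classical, and the idea of comparing the limit with a fixed truncation is already in \cite{HX} and \cite{CNPS}. So the mechanism is not new. The simplification comes from applying it to cones, which removes the separate proof of (MA.3) and leaves just one short exact sequence to be checked. No lifting argument, $K$-injective complex, homotopy limit or spectral sequence is needed.

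\smallskip
For part (2) our argument is of a different kind from that of \cite{V}. We filter a complex of injectives by dimension, as in the construction of Cousin complexes \cite[Chapter IV]{Har}, and observe that its lowest layer has torsion free cohomology. An induction then gives a Grothendieck-type vanishing statement (compare \cite{GR}). In particular, if $\CC$ is as in \cite[Theorem 2.41]{V} and $\CC/\T$ has Gabriel dimension $d$, then $\CC/\T$ is \Abs-$d$. The bound obtained there is $d+1$.

\subsection*{Structure of the paper}
In Section \ref{sec_tors} we fix the language of localization and answer part (2) of Question \ref{quest}. In Section \ref{sec_model} we prove the main result, Theorem \ref{main}. Its proof uses only Subsections \ref{sub_loc} and \ref{sub_prod} of Section \ref{sec_tors}, so a reader interested only in this theorem may skip the other two.

\subsection*{Notations and terminology}
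We let $\N=\{0,1,2,\dots\}$. For a Grothendieck category $\DD$, we write $\Ch(\DD)$ for the category of cochain complexes and $\Ch^{\geq n}(\DD)$ for the full subcategory of those that vanish in degrees $<n$. A complex $X$ is {\em exact in degrees $>a$} if $H^i(X)=0$ for all $i>a$. Its {\em truncation} is
\[
X^{\geq n}:\quad \cdots\to0\to\CoKer(d^{n-1})\to X^{n+1}\to X^{n+2}\to\cdots\,.
\]
The projection $X\to X^{\geq n}$ is invertible on $H^i$ for $i\geq n$, and any morphism from $X$ to an object of $\Ch^{\geq n}(\DD)$ factors uniquely through it. The {\em mapping cone} of $f:X\to Y$ has components $X^{i+1}\oplus Y^i$ and fits in the long exact sequence
\[
\cdots\to H^{i-1}(\cone f)\to H^i(X)\to H^i(Y)\to H^i(\cone f)\to H^{i+1}(X)\to\cdots\,.
\]

\section{Torsion theories and products}\label{sec_tors}

\subsection{Localization}\label{sub_loc}
Let $\CC$ be a Grothendieck category. A {\em torsion class} is a class $\T$ closed under sub-objects, quotients, extensions and direct sums. The corresponding {\em torsion free class} $\F$ consists of the objects receiving no non-zero morphism from $\T$; it is closed under sub-objects and products, hence under direct sums. We denote by $\Tors(\CC)$ the set of these (hereditary) {\em torsion theories} $\tau=(\T,\F)$. Each object $X$ has a largest $\tau$-torsion sub-object $\bT_\tau(X)$, and $X/\bT_\tau(X)\in\F$.

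We use the basic facts on localization from \cite[Chapter III]{Gab}. There is a Grothendieck category $\CC/\T$ and an adjunction
\[
\bQ_\tau:\CC\rightleftarrows\CC/\T:\bS_\tau\,,
\]
where $\bQ_\tau$ is exact with kernel $\T$ and the counit $\bQ_\tau\bS_\tau\to\mathrm{id}$ is invertible. The functor $\bS_\tau$ preserves products and injective objects. The objects in its essential image are called {\em $\tau$-local}. They are $\tau$-torsion free, and every $\tau$-torsion free injective object is $\tau$-local. Both functors are applied to complexes degree-wise.

\subsection{Almost exact products}\label{sub_prod}

\begin{definition}{\rm\cite{Roos}}
Let $k\in\N$. A Grothendieck category is \Abs-$k$ if any product of injective resolutions is exact in degrees $>k$; in other words, the derived functors $\prod^{(n)}$ of the product vanish for $n>k$. The case $k=0$, exactness of products, is called \Abs.
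\end{definition}

\begin{lemma}\label{products}
Let $\DD$ be an \Abs-$k$ Grothendieck category and let $\{I_\lambda\}$ be a family of complexes of injective objects, all exact in degrees $>a$. Then, $\prod_\lambda I_\lambda$ is exact in degrees $>a+k$.
\end{lemma}
\begin{proof}
Up to a shift by $a$, the complex $I_\lambda^a\to I_\lambda^{a+1}\to\cdots$ is an injective resolution of $\Ker(d_\lambda^a)$.
\end{proof}

\subsection{Gabriel dimension}
Let $\tau=(\T,\F)\in\Tors(\CC)$. A non-zero object $C\in\F$ is {\em $\tau$-cocritical} if $C/C'\in\T$ for every non-zero $C'\leq C$. Thus, any non-zero morphism from $C$ to an object of $\F$ is a monomorphism. Let $\tau^+=(\T^+,\F^+)$, where $\T^+$ is the smallest torsion class containing $\T$ and the $\tau$-cocritical objects. Iterating this operation gives the preimage in $\CC$ of the Gabriel filtration of $\CC/\T$ \cite[Chapter IV]{Gab}. So finite {\em Gabriel dimension} is described recursively: $\Gdim(\CC/\T)=-1$ if $\T=\CC$, and otherwise
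\[
\Gdim(\CC/\T)=\Gdim(\CC/\T^+)+1\,.
\]

An injective object $E$ {\em cogenerates} the torsion theory with torsion class ${}^\perp E=\{X:\Hom_\CC(X,E)=0\}$. We consider the same three hypotheses as \cite{V}:
\begin{enumerate}[\rm ({Hyp.}1)]
\item $\CC$ is stable, that is, every torsion class is closed under injective envelopes;
\item $\CC$ is locally Noetherian;
\item $\bS_\pi$ is exact for every prime torsion theory $\pi$.
\end{enumerate}
Under (Hyp.2), the prime torsion theories are those cogenerated by an indecomposable injective, direct sums of injectives are injective, and every injective is a direct sum of indecomposable ones \cite[Chapter IV]{Gab}. Under (Hyp.1), the torsion part of an injective object coincides with its own injective envelope, so it is a direct summand.

\begin{lemma}\label{layer}
Let $\CC$ satisfy {\rm (Hyp.1)--(Hyp.3)}, let $\tau=(\T,\F)\in\Tors(\CC)$ and let $J$ be a complex of injective objects belonging to $\F\cap\T^+$. Then, $H^i(J)\in\F$ for all $i\in\Z$.
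\end{lemma}
\begin{proof}
Let $E,E'\in\F\cap\T^+$ be indecomposable injectives with $\Hom_\CC(E',E)\neq0$. We claim that $E'\cong E$. Let $\pi$ be cogenerated by $E$. Then $\bT_\pi(E')$ is a proper direct summand of $E'$, so $E'$ is $\pi$-torsion free. The torsion class ${}^\perp E'$ contains $\T$ but not $\T^+$, so some $\tau$-cocritical object $C$ has a non-zero morphism to $E'$, and hence embeds in $E'$. It follows that $C$ is not $\pi$-torsion, that is, $\Hom_\CC(C,E)\neq0$, and so $C$ embeds in $E$ as well. Both $E$ and $E'$ are therefore injective envelopes of $C$, proving the claim.

Write $J^i=\bigoplus_E J^i_E$, where $E$ runs over the isomorphism classes of indecomposable injectives in $\F\cap\T^+$ and $J^i_E$ is a direct sum of copies of $E$. By the claim, and since direct sums embed in products, the differential sends $J_E^i$ into $J_E^{i+1}$. Thus $J=\bigoplus_EJ_E$ as a complex. If $\pi$ is cogenerated by $E$, the components of $J_E$ are $\pi$-torsion free and injective, hence $\pi$-local. Since $\bS_\pi$ is exact, $H^i(J_E)\cong\bS_\pi H^i(\bQ_\pi J_E)$ is $\pi$-torsion free, and it lies in $\F$ because $\T\subseteq{}^\perp E$. Hence $H^i(J)=\bigoplus_EH^i(J_E)\in\F$.
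\end{proof}

\begin{proposition}\label{vanish}
Let $\CC$ satisfy {\rm (Hyp.1)--(Hyp.3)} and let $\tau=(\T,\F)\in\Tors(\CC)$ with $\Gdim(\CC/\T)=d<\infty$. If $I$ is a complex of $\tau$-torsion free injectives such that $H^i(I)\in\T$ for all $i>0$, then $I$ is exact in degrees $>d$.
\end{proposition}
\begin{proof}
We use induction on $d$. If $d=-1$, then $I=0$. Let $d\geq0$ and $J=\bT_{\tau^+}(I)$. By stability, $J$ and $I/J$ are complexes of injectives. The components of $I/J$ are $\tau^+$-torsion free, and for $i>0$ the exact sequence $H^i(I)\to H^i(I/J)\to H^{i+1}(J)$ shows that $H^i(I/J)\in\T^+$. By the inductive hypothesis applied to $\tau^+$, the complex $I/J$ is exact in degrees $>d-1$. So for $i>d$ we have $H^i(I)\cong H^i(J)$. This object lies in $\T$ by assumption and in $\F$ by Lemma \ref{layer}, hence it is zero.
\end{proof}

\subsection{Application: products in the quotient category}

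\begin{theorem}\label{criterion}
Let $\CC$ be an \Abs-$m$ Grothendieck category satisfying {\rm (Hyp.1)--(Hyp.3)} and let $\tau=(\T,\F)\in\Tors(\CC)$. If $\Gdim(\CC/\T)=d\in\N$, then $\CC/\T$ is \Abs-$(d+m)$.
\end{theorem}
\begin{proof}
Let $\{I_\lambda\}$ be a family of injective resolutions in $\CC/\T$. Each $\bS_\tau I_\lambda$ is a complex of $\tau$-torsion free injectives, and $\bQ_\tau H^i(\bS_\tau I_\lambda)\cong H^i(I_\lambda)=0$ for $i>0$. By Proposition \ref{vanish}, $\bS_\tau I_\lambda$ is exact in degrees $>d$. By Lemma \ref{products}, $\prod_\lambda\bS_\tau I_\lambda$ is exact in degrees $>d+m$, and so is $\bQ_\tau\left(\prod_\lambda\bS_\tau I_\lambda\right)\cong\prod_\lambda I_\lambda$.
\end{proof}

The following example, essentially due to Roos \cite[Theorem 1.15]{Roos}, shows that the bound is optimal for $m=0$.

\begin{example}
Let $\CC$ be the category of modules over a regular local ring $(R,\mathfrak m)$ of dimension $d+1\geq2$ and let $\T$ consist of the modules supported at $\mathfrak m$, so that $\Gdim(\CC/\T)=d$. The minimal injective resolution $E^0\to\dots\to E^{d+1}$ of $R$ has $E^{d+1}=E(R/\mathfrak m)$, and its other terms are torsion free. Applying $\bQ_\tau$ gives an injective resolution $I$ with $H^d(\bS_\tau I)\cong E(R/\mathfrak m)$. Hence $H^d(\prod_\N I)\cong\bQ_\tau(E(R/\mathfrak m)^\N)$, which is non-zero because no power of $\mathfrak m$ annihilates $E(R/\mathfrak m)$.
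\end{example}

\section{Model approximation}\label{sec_model}

\begin{definition}\label{def_approx}{\rm\cite{CS,CNPS}}
A {\em (right) model approximation} of a category with weak equivalences $(\mathcal A,\W)$ consists of a model category $\MM$ and functors $l:\mathcal A\rightleftarrows\MM:r$ such that:
\begin{enumerate}[\rm ({MA}.1)]
\item $(l,r)$ is an adjoint pair;
\item $l$ sends $\W$ to weak equivalences;
\item $r$ sends weak equivalences between fibrant objects to $\W$;
\item for any weak equivalence $l(X)\to Y$ with $Y$ fibrant, the adjoint $X\to r(Y)$ belongs to $\W$.
\end{enumerate}
\end{definition}

\subsection{Relative weak equivalences}
For $\tau=(\T,\F)\in\Tors(\CC)$, recall that $\W_\tau=\{\phi:H^i(\cone\,\phi)\in\T\text{ for all }i\in\Z\}$.

\begin{lemma}\label{formal}
Let $\CC$ be a Grothendieck category and let $\tau=(\T,\F)\in\Tors(\CC)$. Then:
\begin{enumerate}[\rm (1)]
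\item $\phi\in\W_\tau$ if and only if $\bQ_\tau\phi$ is a quasi-isomorphism;
\item if $\psi$ is a quasi-isomorphism in $\Ch(\CC/\T)$, then $\bS_\tau\psi\in\W_\tau$;
\item if $g:\bQ_\tau X\to Y$ is a quasi-isomorphism, then its adjoint $g':X\to\bS_\tau Y$ belongs to $\W_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds since $\bQ_\tau$ is exact with kernel $\T$. Parts (2) and (3) follow, as the invertible counit identifies $\bQ_\tau\bS_\tau\psi$ with $\psi$ and $\bQ_\tau g'$ with $g$.
\end{proof}

\subsection{Towers of complexes}
Let $\DD$ be a Grothendieck category. A {\em tower} $Y_\bullet$ is an inverse sequence of complexes $t_n:Y_{n+1}\to Y_n$, $n\in\N$. The category $\Tow(\DD)$ consists of the towers with $Y_n\in\Ch^{\geq-n}(\DD)$ for all $n$. The model structure on $\Tow(\DD)$ that appears in the statement of the theorem is the one constructed in \cite{CNPS}. All we use about it is the description of its weak equivalences and fibrant objects:
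\begin{enumerate}[\rm --]
\item $f_\bullet$ is a weak equivalence if and only if each $f_n$ is a quasi-isomorphism;
\item $Y_\bullet$ is fibrant if and only if $Y_0\to0$ and all the $t_n$ are, in each degree, epimorphisms with injective kernel.
\end{enumerate}
Let $\Tow(X)=(X^{\geq-n})_{n\in\N}$. By the universal property of truncation, a morphism $\Tow(X)\to Y_\bullet$ in $\Tow(\DD)$ is the same as a compatible family of morphisms $X\to Y_n$. So $\Tow:\Ch(\DD)\to\Tow(\DD)$ is left adjoint to $\lim$.

\begin{definition}
A tower is {\em split} if its terms are complexes of injective objects and its transition maps are split epimorphisms in each degree.
\end{definition}

Fibrant towers are split, and so are their tails $(Y_m)_{m\geq n}$ and the constant towers on their terms.

\subsection{Approximation under \texorpdfstring{\Abs-$k$}{(Ab.4*)-k}}

\begin{lemma}\label{key}
Let $\DD$ be an \Abs-$k$ Grothendieck category and let $f_\bullet:Y_\bullet\to Z_\bullet$ be a morphism of split towers. If every $\cone(f_n)$ is exact in degrees $>a$, then $\cone(\lim f_\bullet)$ is exact in degrees $>a+k+1$.
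\end{lemma}
\begin{proof}
Let $C_n=\cone(f_n)$. As $C_n^i=Y_n^{i+1}\oplus Z_n^i$, these complexes form a split tower, whose limit is $\cone(\lim f_\bullet)$. With $P=\prod_nC_n$, the sequence
\[
0\longrightarrow\lim C_\bullet\longrightarrow P\overset{\delta}{\longrightarrow}P\longrightarrow0\,,\qquad \delta(x)_n=x_n-t_nx_{n+1}\,,
\]
is exact. Indeed, $\Ker(\delta)$ is the limit and, if $s_n$ is a section of $t_n$ in a given degree, the recursion $x_0=0$, $x_{n+1}=s_n(x_n-y_n)$ defines a section $y\mapsto x$ of $\delta$ in that degree. (These formulas define morphisms, since each $x_n$ involves only finitely many projections.) So $H^{i-1}(P)\to H^i(\lim C_\bullet)\to H^i(P)$ is exact, and by Lemma \ref{products} its outer terms vanish for $i>a+k+1$.
\end{proof}

This is all that the main result requires.

\begin{theorem}\label{main}
Let $\CC$ be a Grothendieck category and let $\tau=(\T,\F)\in\Tors(\CC)$. If $\CC/\T$ is \Abs-$k$ for some $k\in\N$, then
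\begin{equation}\label{adj}
\Tow\circ\bQ_\tau:(\Ch(\CC),\W_\tau)\rightleftarrows\Tow(\CC/\T):\bS_\tau\circ\lim
\end{equation}
is a model approximation.
\end{theorem}
\begin{proof}
(MA.1) holds because adjunctions compose. (MA.2) follows from Lemma \ref{formal}(1), since truncation preserves quasi-isomorphisms.

\smallskip\noindent
(MA.3) Let $f_\bullet$ be a weak equivalence between fibrant towers. Its levelwise cones are exact, so Lemma \ref{key} applies for every $a$ and shows that $\lim f_\bullet$ is a quasi-isomorphism. Now use Lemma \ref{formal}(2).

\smallskip\noindent
(MA.4) Let $\Tow(\bQ_\tau X)\to Y_\bullet$ be a weak equivalence with $Y_\bullet$ fibrant. By Lemma \ref{formal}(3), it suffices to show that the adjoint $g:\bQ_\tau X\to\lim Y_\bullet$ is a quasi-isomorphism. Denote by $p_n:\lim Y_\bullet\to Y_n$ the projections. By assumption,
\begin{equation}\label{stage}
H^j(p_ng)\ \text{ is invertible for all }n\in\N\text{ and }j\geq-n\,.
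\end{equation}
Fix $i\in\Z$ and choose $n\in\N$ with $n\geq k+2-i$. By \eqref{stage}, the transition maps $Y_m\to Y_n$, for $m\geq n$, are invertible on $H^j$ for $j\geq-n$, so their cones are exact in degrees $>-n-1$. These maps form a morphism from the tail $(Y_m)_{m\geq n}$ to the constant tower on $Y_n$, and its limit is $p_n$. By Lemma \ref{key}, $\cone(p_n)$ is exact in degrees $>k-n$, in particular in degrees $i-1$ and $i$. Hence $H^i(p_n)$ is invertible. Since $i\geq-n$, it follows from \eqref{stage} that $H^i(g)$ is invertible.
\end{proof}

Together with Theorem \ref{criterion}, this gives the following

\begin{corollary}\label{main_cor}
Let $\CC$ be a Grothendieck category which satisfies {\rm (Hyp.1)--(Hyp.3)} and is \Abs-$m$ for some $m\in\N$, and let $\tau=(\T,\F)\in\Tors(\CC)$. If $\Gdim(\CC/\T)<\infty$, then \eqref{adj} is a model approximation.
\end{corollary}

\begin{remark}
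The corresponding statement in \cite[Corollary 4.16]{V} mentions no condition on the products of $\CC$, although it is deduced from a theorem that assumes \Abs. Some such condition is needed. Let $\CC$ be the category of representations of the additive group $\mathbb G_a$ over a field of positive characteristic. It is locally finite with a single simple object, so its only torsion classes are $0$ and $\CC$. Thus (Hyp.1)--(Hyp.3) hold and $\Gdim(\CC)=0$. Neeman \cite{Nee} shows that, for some $A\in\CC$, the canonical map $\bigoplus_{j\geq0}A[j]\to\prod_{j\geq0}A[j]$ is not invertible in the derived category. If $I$ is an injective resolution of $A$, then $Y_n=\bigoplus_{j=0}^nI[j]$ is a fibrant replacement of $\Tow(\bigoplus_{j\geq0}A[j])$, and its limit $\prod_{j\geq0}I[j]$ represents that product. So (MA.4) fails for $\T=0$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} is not short merely because its setting is narrower than that of \cite{CNPS}. For an arbitrary injective class $\mathcal I$, replace injective objects by objects of $\mathcal I$, and $H^i$ by the contravariant functors $H^{-i}(\Hom(-,W))$, $W\in\mathcal I$. The cone sequences and the sequence in Lemma \ref{key} split in each degree, so they still give long exact sequences. In Lemma \ref{products}, regard $I_\lambda^{a+2}\to I_\lambda^{a+3}\to\cdots$ as a relative resolution of $\CoKer(d_\lambda^a)$, which raises the bounds by $2$. With these changes, the same argument shows that $(\Tow,\lim)$ is a model approximation under the relative \Abs-$k$ axiom of \cite{CNPS}.
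\end{remark}

\end{document}
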